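\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\Ell}{Ell}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\ngp}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Fp}[1]{\F_p[\![#1]\!]}
\newcommand{\bs}{\backslash}
\newcommand{\Go}{G^{\circ}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{quoteA}{Theorem \ref{thmFlex}}
\newtheorem*{quoteB}{Theorem \ref{thmJSJ}}
\newtheorem*{quoteC}{Corollary \ref{corRS}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{On flexible vertices in JSJ decompositions of pro-$p$ groups}
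\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the pro-$p$ analogue of the theorems of Rips--Sela, Dunwoody--Sageev and Fujiwara--Papasoglu: every flexible vertex group in a JSJ decomposition of a finitely generated pro-$p$ group is quadratically hanging. This holds for splittings over procyclic subgroups for every prime $p$, and for splittings over arbitrary $p$-adic analytic subgroups when $p$ is odd.
\end{abstract}

\section{Introduction}
A group which splits as an amalgam or an HNN extension often does so in many incompatible ways. The fundamental group of a closed orientable surface splits along every essential simple closed curve, and the splittings along two curves which cross have no common refinement. The central discovery of JSJ theory is that, when the edge groups are small enough, surfaces are the only source of this behaviour. For finitely presented discrete groups this is due to Rips and Sela \cite{RS97} for cyclic edge groups, and to Dunwoody and Sageev \cite{DS99} and Fujiwara and Papasoglu \cite{FP06} for slender edge groups.

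We use the language of Guirardel and Levitt \cite{GL17}. A \emph{splitting} of a group is a decomposition as a finite graph of groups, required in the pro-$p$ case to be proper. A subgroup is \emph{elliptic} if it is conjugate into a vertex group, and the splitting is \emph{trivial} if the whole group is elliptic.

\begin{defn}\label{defJSJ}
Fix families $\cA$ and $\cH$ of subgroups of $G$. Consider only those splittings whose edge groups lie in $\cA$ and in which the members of $\cH$ are elliptic; these are splittings \emph{over $\cA$ relative to $\cH$}. A subgroup is \emph{universally elliptic} if it is elliptic in every splitting, and a splitting is universally elliptic if its edge groups are. A \emph{JSJ decomposition} is a universally elliptic splitting whose vertex groups are elliptic in all universally elliptic splittings. One of its vertex groups is \emph{rigid} if it is universally elliptic, and \emph{flexible} otherwise.
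\end{defn}

All incompatibility between splittings is confined to the flexible vertices. The substance of the classical theorems is the description of these vertices in terms of two-dimensional orbifolds.

For pro-$p$ groups the surrounding theory has been built up over the last few years. Wilkes \cite{Wil19} introduced accessibility as a foundation for JSJ theory. He bounded the size of splittings over finite groups of bounded order, and constructed a finitely generated inaccessible group. Bounds for procyclic and for acylindrical splittings followed \cite{CZ22,CaZ24}. Zalesskii \cite{Zal25} then constructed JSJ trees, possibly with infinite quotient graph, for finitely generated pro-$p$ groups. The natural candidates for the flexible pieces, the Demushkin groups and the pro-$p$ PD$^2$ pairs, have also been classified \cite{Lab67,Wil20}. What has been missing is a theorem saying that flexible vertices are of this kind. The closest result known to us is \cite[Theorem 1.4]{Zal25}: for infinite procyclic edge groups, a flexible vertex group is $\Z_p$ or splits as a free pro-$p$ product.

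In this paper we supply that theorem, for the following families of edge groups.

\begin{defn}\label{defAdm}
A family $\cA$ of $p$-adic analytic subgroups of a pro-$p$ group $G$ is \emph{admissible} if:
\begin{itemize}
\item it is closed under conjugation and under passing to closed subgroups;
\item no member maps onto the infinite dihedral pro-$2$ group; and
\item if $K\triangleleft C\in\cA$ with $C/K\cong\Z_p$, and $K\triangleleft B\le G$ with $B/K$ procyclic, then $B\in\cA$.
\end{itemize}
\end{defn}
The last condition is a form of the stability condition of \cite{GL17}. The procyclic subgroups form an admissible family for every $p$. When $p$ is odd, so do all the analytic subgroups, and so do those of dimension at most a given number.

The discrete proofs assemble the orbifold from finitely many arcs or squares. In a pro-$p$ tree even the quotient of the axis of a single element is usually infinite, so there is no finite complex to inspect. We replace the axis by an $\F_p$-valued measure, defined in Section \ref{secTrees}. In Section \ref{secOrb} we attach a vector space of `balanced' functions to an element of a free product, and show that the element is a surface word as soon as this space is a unital ring. In Section \ref{secCross} we show that two crossing splittings force closure under multiplication. In Section \ref{secEnc} these results are combined to enclose a family of crossing splittings in an orbifold (Theorem \ref{thmEnc}).

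In Section \ref{secFlex} we deduce the main results. Orbifold groups and quadratically hanging vertices are defined in Definition \ref{defOrb}. The first theorem needs neither finite presentability nor accessibility.

\begin{quoteA}
Let $G$ be a finitely generated pro-$p$ group, and consider splittings over an admissible family $\cA$ relative to any family $\cH$. Suppose that $G$ has a non-trivial splitting, but no non-trivial universally elliptic one. Then $G$ has a normal subgroup $K\in\cA$ such that $G/K$ is an orbifold group and every universally elliptic subgroup has peripheral image. If $G$ is not analytic, then conversely every subgroup with peripheral image is universally elliptic.
\end{quoteA}

\begin{quoteB}
In a JSJ decomposition of a finitely generated pro-$p$ group over an admissible family, relative to any family, every flexible vertex group is quadratically hanging.
\end{quoteB}

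Combined with the known existence results, this gives the full pro-$p$ Rips--Sela theorem.

\begin{quoteC}
For every prime $p$, every finitely generated pro-$p$ group has a JSJ decomposition over its procyclic subgroups. Each vertex group is either rigid, or an orbifold group in which the incident edge groups are peripheral.
\end{quoteC}

We do not treat edge groups with an infinite dihedral quotient, which arise only for $p=2$ and would require orbifolds with mirrors. Note also that our JSJ decompositions are finite graphs of groups. By the example in \cite{Wil19}, these need not exist over every family.

\section{Actions on pro-$p$ trees}\label{secTrees}
From now on groups are pro-$p$, subgroups are closed and maps are continuous. A \emph{function} is a locally constant function with values in $\F_p$. We write $\Phi(G)$ for the Frattini subgroup and $d(G)$ for the minimal number of generators. Subgroups, quotients and extensions of analytic groups are analytic, and analytic groups are finitely generated. Dimension is additive in extensions, a subgroup of full dimension is open, and a free analytic group is procyclic \cite{DdSMS}.

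A \emph{tree} will mean a pro-$p$ tree with closed edge set. This is a profinite graph $T$, with endpoint maps $d_0,d_1\colon ET\to VT$, for which
\begin{equation}\label{eqTree}
0\to\Fp{ET}\xrightarrow{d_1-d_0}\Fp{VT}\to\F_p\to0
\end{equation}
is exact. If $ET\ne\emptyset$ then, by connectedness, every vertex is an endpoint of an edge. A group acting on $T$ is \emph{elliptic} if it fixes a vertex and \emph{hyperbolic} otherwise. We use the following standard facts freely; see \cite{RZ00}, \cite[Chapters 3, 4 and 6]{Rib17} and \cite[Section 2]{Zal25}.
\begin{itemize}
\item The fixed set $T^U$ of an elliptic group $U$ is a subtree. A group is elliptic if all its elements are, or if an open subgroup is. A hyperbolic group has a unique minimal invariant subtree.
\item If $\widetilde U$ is the subgroup generated by the elliptic elements of $U$, then $\widetilde U\bs T$ is a tree and $U/\widetilde U=\pi_1(U\bs T)$ is free.
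\item If $X\subseteq ET$ is clopen, then collapsing each component of $X\cup VT$ gives a tree $T/X$ with edge set $ET\smallsetminus X$.
\item Splittings of $G$ correspond to $G$-trees with finite quotient. We identify the two.
\end{itemize}
A splitting may be \emph{refined} by substituting for a vertex group $P$ a splitting of $P$ in which the incident edge groups are elliptic. The quotient of $P$ by the normal closure of its incident edge groups is a quotient of $G$. Hence $P$ is finitely generated if $G$ and the edge groups are.

\subsection{Axes}
For $u,v\in VT$ let $[u,v]\in\Fp{ET}$ be the unique chain with boundary $v-u$. Let $U$ act on $T$ and choose a base vertex $o$. For $h\in U$ let $\gamma_U(h)$ be the image of $[o,ho]$ in $\Fp{U\bs ET}$. This does not depend on $o$; indeed $\gamma_U$ is the connecting map in the homology sequence of \eqref{eqTree}. It induces an isomorphism
\begin{equation}\label{eqGamma}
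\gamma_U\colon U/\Phi(U)\widetilde U\xrightarrow{\ \cong\ }H_1(U\bs T)
\end{equation}
onto the space of mod $p$ cycles of the graph $U\bs T$.

\begin{defn}
The \emph{axis} $\Ax(h)=\Ax_T(h)$ is the preimage in $ET$ of the support of the measure $\gamma_{\gp h}(h)$. It is a closed set of edges.
\end{defn}

\begin{lem}\label{lemAx}
\begin{enumerate}
\item The axis of $h$ is non-empty exactly when $h$ is hyperbolic. It lies in every $h$-invariant subtree. For invariant clopen $X$, the axis of $h$ in $T/X$ is $\Ax(h)\smallsetminus X$.
\item We have $\Ax(h^\alpha)=\Ax(h)$ for $0\ne\alpha\in\Z_p$. If $h$ normalises an elliptic group $K$, then $K$ fixes $\Ax(h)$ pointwise and $\Ax(hk)=\Ax(h)$ for $k\in K$.
\item If a member $C$ of an admissible family is hyperbolic in $T$, then its elliptic elements form a normal subgroup $\Ell_T(C)$ with quotient $\Z_p$.
\end{enumerate}
\end{lem}
\begin{proof}
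If $h$ is hyperbolic then $\gp h$ acts freely, so $\gamma_{\gp h}(h)\neq0$ by \eqref{eqGamma}. The rest of part 1 follows by choosing $o$ suitably, and because collapsing $X$ factors out $\Fp X$.

The first claim of part 2 is clear if $h$ is elliptic or $\alpha$ is a unit. For hyperbolic $h$, the chain $[o,h^po]=\sum_{i<p}h^i[o,ho]$ gives the full lift of $\gamma_{\gp h}(h)$ to the $p$-fold cover $\gp{h^p}\bs ET$, so $\Ax(h^p)=\Ax(h)$. For the second claim, $h$ and $hk$ preserve $T^K$ and act on it in the same way.

By \cite[Theorem 3.18]{RZ00}, a hyperbolic group without non-abelian free subgroups has a normal edge stabiliser with quotient $\Z_p$ or infinite dihedral. No open subgroup of $C$ is elliptic, so part 3 follows.
\end{proof}

In particular, an element which is hyperbolic in a splitting is hyperbolic in one of its one-edge collapses.

\subsection{Constructing splittings}
A graph of pro-$p$ groups is \emph{proper} if its vertex groups embed in its fundamental group. This can fail; see \cite[Section 2]{Wil19}. We will need to know that it can be checked on the edge groups.

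\begin{prop}\label{propProper}
A finite graph of pro-$p$ groups whose edge groups embed in its fundamental group $G$ is proper.
\end{prop}
\begin{proof}
Suppose that the map from a vertex group $S$ to $G$ has kernel $M\ne1$. There is a non-zero $S$-invariant homomorphism $M\to\F_p$. Regard $\F_p$ as the constants in the module $A$ of functions on $G$, which is cohomologically trivial for all subgroups of $G$. Since $H^2(S/M,A)=0$, our homomorphism extends to a derivation $\delta\colon S\to A$. The incident edge groups embed in $G$, so $\delta$ is inner on each of them. All the elements of $A$ involved lie in a finite submodule $A_0$.

Map $S$ to the pro-$p$ group $A_0\rtimes G$ using $\delta$, and map the other vertex groups using the zero derivation. The two resulting maps on any edge group are conjugate. After conjugating the vertex maps along a maximal subtree, they therefore extend to a homomorphism on $G$. This homomorphism does not kill $M$, a contradiction.
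\end{proof}

The next statement is the splitting theorem of Chatzidakis and Zalesskii \cite[Theorem 4.2]{CZ22}, with some additional information which comes from their proof.

\begin{prop}\label{propCZ}
Let a finitely generated group $G$ act on a tree $T$, and let $c\in G$ be hyperbolic. Then $G$ has a one-edge splitting in which $c$ is hyperbolic, whose edge group fixes an edge of $T$, and in which all vertex stabilisers of $T$ are elliptic.
\end{prop}
\begin{proof}
By \cite[Lemma 4.1]{CZ22} there is a cofinal chain of open normal subgroups $U$ with the following property. Each $G/\widetilde U$ is the fundamental group of a reduced finite graph of finite groups, and the projections between these groups are induced by morphisms of graphs of groups which on the underlying graphs just collapse edges.

For some open $V\ni c$ we have $\gamma_V(c)\ne0$, so $c$ has infinite order in $G/\widetilde U$ for $U\le V$. Thus $c$ is hyperbolic in the one-edge splitting of $G/\widetilde U$ given by some edge. This edge has a unique preimage at each later stage. Collapsing all other edges gives an inverse system of one-edge splittings, whose limit is a splitting of $G$ by \cite[Section 2]{Wil19}. The element $c$ is hyperbolic in it. A vertex stabiliser of $T$ has finite image at every stage, so is elliptic in the limit by compactness.

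An edge group of a reduced graph of finite $p$-groups has infinite normaliser, whereas $G/\widetilde U$ acts on $\widetilde U\bs T$ with finite stabilisers. So the fixed subtree of such an edge group is not a single vertex. Thus the edge group of the limit fixes an edge of every $\widetilde U\bs T$, and by compactness an edge of $T$.
\end{proof}

\begin{lem}\label{lemDom}
Let $G$ act on trees $T$ and $T'$. Suppose that $G$ is hyperbolic in $T'$, but that all vertex stabilisers of $T$ are elliptic in $T'$. If every edge of $T$ is fixed by a conjugate of one of the subgroups $K_1,\dots,K_s$, then some $K_j$ fixes an edge of $T'$.
\end{lem}
\begin{proof}
Suppose not. The tree $T$ has an edge, so the stabiliser of each $m\in T$ contains a conjugate of some $K_j$. It therefore fixes a unique vertex $\phi(m)$ of $T'$. The graph of $\phi$ is the set of pairs fixed by a common conjugate of some $K_j$. This is closed, so $\phi$ is continuous. Since $\phi$ takes the same value on an edge and its endpoints, and $T$ is connected, $\phi$ is constant. Its value is fixed by $G$, a contradiction.
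\end{proof}

\begin{lem}\label{lemStar}
Let $H$ act on a tree $Y$ with trivial edge stabilisers and finite quotient. Let
\[M=Z_1\amalg\dots\amalg Z_b\amalg F(x_1,\dots,x_g)\]
be a subgroup of $H$, where $Z_j$ fixes a vertex $y_j$ and $F$ denotes a free group. Suppose that the vectors $(1,[y_j,o])$ and $(0,[o,x_io])$ have linearly independent images in $\F_p\oplus\F_p[H\bs EY]$.

Then, after adding to the list finitely many vertices $y_j$ with $Z_j=1$, the following graph $Y^*$ is a tree. Its vertex set is $H/M\sqcup VY$, its edge set is $\bigsqcup_j H/Z_j$, and the edge $hZ_j$ runs from $hM$ to $hy_j$.
\end{lem}
We call $Y^*$ a \emph{star on $Y$ with centre $M$}.
\begin{proof}
Add vertices to the list so that every orbit is represented, and designate one index for each orbit. For every other index $j$ write $y_j=t_jy_{j'}$ with $j'$ designated. By hypothesis the classes $\gamma_H(t_j)$ and $\gamma_H(x_i)$ are linearly independent. Add further translates $t_jy_{j'}$ to the list until these classes form a basis of $H_1(H\bs Y)$.

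Consider the graph of groups associated with $H\bs Y^*$. Eliminating the free factors $Z_j$ of $M$ shows that its fundamental group $H'$ is the free product of the stabilisers of the designated vertices and a free group on the $t_j$ and $x_i$. On the other hand $H$ is the free product of conjugates of these stabilisers and a free group with Frattini quotient $H_1(H\bs Y)$. The natural map $H'\to H$ therefore induces isomorphisms on $H^1(-,\F_p)$ and $H^2(-,\F_p)$, and so is an isomorphism \cite[(1.6.15)]{NSW}. Thus $Y^*$ is the standard tree of this graph of groups.
\end{proof}

\section{Recognising orbifold groups}\label{secOrb}
\begin{defn}\label{defOrb}
Let $F=F(z_1,\dots,z_b,x_1,\dots,x_g)$. An element $w\in F$ is a \emph{surface word} if
\begin{itemize}
\item $w\equiv z_1\cdots z_b$ modulo $\Phi(F)$; and
\item under the mod $p$ Magnus expansion $z_j\mapsto1$, $x_i\mapsto1+X_i$, the coefficients of the monomials $X_iX_k$ in $w$ form an invertible $g\times g$ matrix.
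\end{itemize}
An \emph{orbifold group} is a group with a presentation
\[\Sigma=\gp{z_1,\dots,z_b,x_1,\dots,x_g\mid w,\ z_1^{q_1},\dots,z_b^{q_b}},\]
where $w$ is a surface word and $q_j\in\{0,1,p,p^2,\dots\}$. A subgroup is \emph{peripheral} if it is trivial or conjugate into some $\gp{z_j}$.

A vertex group $S$ of a splitting over $\cA$ is \emph{quadratically hanging} if it has a normal subgroup $K\in\cA$, the \emph{fibre}, such that $S/K$ is an orbifold group in which the incident edge groups have peripheral image.
\end{defn}

For $b=0$ and $g>0$ the orbifold groups are the Demushkin groups \cite{Lab67}. For $b>0$ and all $q_j=0$ one obtains, apart from the disc, the pro-$p$ PD$^2$ pairs $(\Sigma,\{\gp{z_j}\})$; see \cite[Section 2]{Wil20}. Exponents $q_j>1$ correspond to cone points. If some $q_j=0$, then $w$ can replace $z_j$ in the basis of $F$, so that
\begin{equation}\label{eqFreeProd}
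\Sigma=\coprod_{i\ne j}\gp{z_i}\amalg F(x_1,\dots,x_g).
\end{equation}

A \emph{marked $P$-space} is a profinite $P$-space $L$ with finitely many orbits and procyclic stabilisers, together with generators $z_\ell$ of the stabilisers $P_\ell$ such that $z_{g\ell}=gz_\ell g^{-1}$. An example is $P/\gp r$, marked by the conjugates of $r$. Suppose that $P$ also acts on a tree $T$. For $U\le P$ open and a $U$-invariant function $f$ on $L$, put
\begin{equation}\label{eqTheta}
\theta_U(f)=\sum_{\ell\in U\bs L}f(\ell)\,\gamma_U\big(z_\ell^{[P_\ell:U_\ell]}\big)
=\sum_{\ell\in P\bs L}\ \sum_{g\in U\bs P}f(g\ell)\,g[o,z_\ell o]
\end{equation}
in $\Fp{U\bs ET}$. The second expression gives the first on summing over the orbits of $\gp{z_\ell}$ on $U\bs P$.

\begin{defn}
A function $f$ on $L$ is \emph{balanced for $T$} if $\theta_U(f)=0$ for some $U$.
\end{defn}

If $V\le U$ is open, then $\theta_V(f)$ is the image of $\theta_U(f)$ under the transfer $Ue\mapsto\sum_{g\in V\bs U}Vge$. So vanishing passes to smaller subgroups, and the balanced functions form a $P$-invariant vector space. If $P$ acts freely on $ET$ then the transfer is injective, and any $U$ preserving $f$ may be used. By \eqref{eqGamma}, the space of balanced functions depends only on which elements of $P$ are elliptic in $T$.

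\begin{prop}\label{propRec}
Let a second countable group $H$ act on a tree $Y$ with trivial edge stabilisers and finite quotient, and let $r\in H$. Suppose that the balanced functions on $H/\gp r$ form a ring containing the constants. Then there is a star $Y^*$ on $Y$ with centre
\[M=\gp{z_1}\amalg\dots\amalg\gp{z_b}\amalg F(x_1,\dots,x_g)\]
and edge groups $\gp{z_j}$, such that $r$ is a surface word in the $z_j$ and $x_i$. The balanced functions are those which factor through $H/M$.
\end{prop}
\begin{proof}
By Stone duality, an $H$-invariant unital ring of functions on $H/\gp r$ is the ring of functions on $H/M$ for some subgroup $M\ni r$.

Let $\Lambda=\Fp H$, and let $I$ and $I_M$ be the augmentation ideals of $\Lambda$ and $\Fp M$. Choose representatives $e_1,\dots,e_m$ for the orbits of edges. Define derivations $\delta_k\colon H\to\Lambda$ by
\[\delta_0(h)=h-1,\qquad [o,ho]=\sum_{k=1}^m\delta_k(h)e_k,\]
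and let $J=\sum_{k=0}^m\delta_k(r)\Lambda$. Regard a function $f$ on a finite quotient $H/U$ as an element of $\F_p[H/U]$. By \eqref{eqTheta}, $f$ is a balanced function on $H/\gp r$ exactly when $fJ=0$. So the images of the right ideals $J$ and $\overline{I_M\Lambda}$ in $\F_p[H/U]$ have the same left annihilator. They are equal, since $\F_p[H/U]$ is a Frobenius algebra. Thus $J=\overline{I_M\Lambda}$. As $\Lambda$ is free over $\Fp M$,
\[J/\overline{JI}\cong I_M/\overline{I_M^2}\cong M/\Phi(M).\]

In particular $M$ is finitely generated. The pro-$p$ Kurosh theorem \cite{Mel89} gives
\[M=Z_1\amalg\dots\amalg Z_b\amalg F(x_1,\dots,x_g),\]
where $Z_j=M_{y_j}$ and the $y_j$ represent the $M$-orbits of vertices with non-trivial stabiliser in $M$. Let $\partial_j\colon M\to\Fp M$ be the derivation which is $z\mapsto z-1$ on $Z_j$ and zero on the other factors. Put $a_j=\partial_j(r)$, and let $a_i'$ be the Fox derivative $\partial r/\partial x_i$. For $z\in Z_j$ we have $[o,zo]=(z-1)[y_j,o]$. Comparing derivations on each free factor therefore gives
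\begin{equation}\label{eqFox}
r-1=\sum_j a_j+\sum_i a_i'(x_i-1),\qquad
[o,ro]=\sum_j a_j[y_j,o]+\sum_i a_i'[o,x_io].
\end{equation}
Clearly $a_j\in I_M$. Since $\delta_k(r)\in\overline{I_M\Lambda}$ for all $k$, we have $\gamma_M(r)=0$. By \eqref{eqGamma} the exponent sum of each $x_i$ in $r$ is divisible by $p$, so $a_i'\in I_M$ as well.

The $\delta_k(r)$ span $J/\overline{JI}$, which has dimension $\sum_j d(Z_j)+g\ge b+g$. By \eqref{eqFox} they are linear combinations of the $b+g$ classes of the $a_j$ and $a_i'$. The rows of the matrix of coefficients are the vectors in Lemma \ref{lemStar}. It follows that each $Z_j$ is procyclic, that the $a_j$ and $a_i'$ give a basis of $I_M/I_M^2$, and that these rows are linearly independent.

Choose generators $z_j$ of the $Z_j$ and write $r=w(z,x)$. Then $a_j\equiv\alpha_j(z_j-1)$ modulo $I_M^2$, where $\alpha_j$ is the exponent sum of $z_j$ in $w$. So $\alpha_j$ is a unit, and after changing generators we may assume that it is $1$. Modulo the $z_j-1$, the matrix expressing the $a_i'$ in terms of the $x_k-1$ is the matrix of Definition \ref{defOrb}, which is therefore invertible. Thus $w$ is a surface word. Now apply Lemma \ref{lemStar}, multiplying $w$ by a new letter $z_j$ for each trivial group $Z_j$ which is added.
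\end{proof}

The edge set of $Y^*$ is marked by the conjugates of the $z_j$. For $u\in VY$, the set $L_u$ of edges of $Y^*$ ending at $u$ is thus a marked $H_u$-space. A function $f$ on $H/M$ gives a function $f_u=f\circ d_0$ on $L_u$.

\begin{lem}\label{lemGlue}
In the situation of Proposition \ref{propRec}, let $Y'$ be a refinement of $Y$ with trivial edge stabilisers, and let $Y'_u$ be the subtree which collapses to $u\in VY$.
\begin{enumerate}
\item A function $f$ on $H/\gp r$ is balanced for $Y'$ if and only if it factors through $H/M$ and each $f_u$ is balanced for $Y_u'$.
\item If $\gamma_H(r)=0$ in $Y'$, then for each $u$ the constant function on $L_u$ satisfies $\theta_{H_u}(1)=0$ in $Y'_u$.
\end{enumerate}
\end{lem}
\begin{proof}
A function balanced for $Y'$ is balanced for its collapse $Y$, so factors through $H/M$. Let $f$ be any $U$-invariant function on $H/M$. Then
\[M\to\Fp{U\bs EY'},\qquad s\mapsto\sum_{g\in U\bs H}f(gM)\,g[o,so]\]
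is a homomorphism, so it takes the same value on $r$ and on $z_1\cdots z_b$. By \eqref{eqTheta} this says that $\theta_U(f)$ equals $\theta_U(f\circ d_0)$, computed for the marked space $EY^*$. Grouping the edges of $Y^*$ by their terminal vertices gives
\[\theta_U(f)=\sum_{u\in U\bs VY}\theta_{U_u}(f_u).\]
The summands are supported on the disjoint subsets $U_u\bs EY'_u$ of $U\bs EY'$. This proves part 1, and part 2 is the case $U=H$, $f=1$.
\end{proof}

\section{Crossing axes}\label{secCross}
The next proposition will provide the ring structure required by Proposition \ref{propRec}. The chain $\zeta$ in its proof is a homological substitute for the core of a product of two trees, as used in \cite{FP06} and \cite{Gui05}.

\begin{prop}\label{propCross}
Let $\Gamma$ act on trees $R$ and $T$, where $T$ has finitely many orbits of edges and analytic edge stabilisers. Let $L\subseteq ER$ be a marked $\Gamma$-space with $d_0(L)\cap d_1(L)=\emptyset$, and let $L_v$ be the set of edges of $L$ incident to $v\in VR$. Suppose that the constant function on each marked $\Gamma_v$-space $L_v$ is balanced for $T$.
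\begin{enumerate}
\item If $e\in L$ and $\epsilon\in\Ax_T(z_e)$, then $e\in\Ax_R(c)$ for some $c\in\Gamma_\epsilon$.
\item Let $v\in d_1(L)$. A function $f$ on $L_v$ is balanced for $T$ if and only if $f(e)=f(e')$ whenever $\Ax_T(z_e)$ meets $\Ax_T(z_{e'})$. In particular the balanced functions on $L_v$ form a ring.
\end{enumerate}
\end{prop}
\begin{proof}
Let $U$ be an open normal subgroup, small enough that $\theta_{U_v}(1)=0$ for all $v$. The profinite graph $\Delta=U\bs(R\times ET)$ is the disjoint union of the finitely many graphs $U_\epsilon\bs R$ for $\epsilon\in U\bs ET$. The free quotients of $U_\epsilon$ are procyclic, so by \eqref{eqGamma} each of these graphs has a cycle space of dimension at most one.

Identifying $U\bs(Ue\times ET)$ with $U_e\bs ET$, define a $1$-chain on $\Delta$ by
\[\zeta=\sum_{e\in U\bs L}e\times\gamma_{U_e}\big(z_e^{[\Gamma_e:U_e]}\big).\]
By Lemma \ref{lemAx} its support is the image of $\{(e,\epsilon):e\in L,\ \epsilon\in\Ax_T(z_e)\}$. If $F$ is a $U$-invariant function on $L$, then the part of the boundary of $F\zeta$ lying in $U\bs(Uv\times ET)=U_v\bs ET$ is $\pm\theta_{U_v}(F|_{L_v})$. In particular $\zeta$ is a cycle.

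In part 1, the restriction of $\zeta$ to $U_\epsilon\bs R$ is thus a cycle whose support contains the image of $e$. It equals $\gamma_{U_\epsilon}(c)$ for some $c\in U_\epsilon$, and so is supported on the image of $\Ax_R(c)$. Hence $e$ lies on the axis of a $U_\epsilon$-conjugate of $c$.

For part 2, suppose first that $f$ is balanced, and take $U$ with $\theta_{U_v}(f)=0$. Extend $f$ to a $U$-invariant function on $L$ which vanishes on edges not ending in $Uv$, and then to a function on $ER$. By the dual of \eqref{eqTree} there is a function $\phi$ on $VR$ with $f=\phi\circ d_0-\phi\circ d_1$. Shrink $U$ so that $\phi$ is invariant, and consider
\[F=\phi\circ d_0=f+\phi\circ d_1.\]
If $v'\in d_0(L)$ then $F$ is constant on $L_{v'}$. If $v'\in d_1(L)$ then on $L_{v'}$ it differs by a constant from zero or from a translate of $f$. Hence $F\zeta$ is a cycle. On each component of $\Delta$ it must be a scalar multiple of $\zeta$, so $F$ is constant on the support of $\zeta$ in that component. Thus $F(e)=F(e')$ whenever the axes of $z_e$ and $z_{e'}$ share an edge. On $L_v$ the difference $F-f$ is constant, so $f$ has the same property.

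Conversely, suppose that $f$ has this property and is $U_v$-invariant. On the support of $\zeta$ in $U_v\bs(L_v\times ET)$, the function $f$ is the pull-back of a function $h$ on $U_v\bs ET$. Hence $\theta_{U_v}(f)=h\,\theta_{U_v}(1)=0$.
\end{proof}

\section{Enclosing a family of splittings}\label{secEnc}
\subsection{Minimal splittings}
Throughout this section $G$ is finitely generated, and splittings of $G$ are over an admissible family $\cA$ relative to a family $\cH$. Assume that $G$ has a non-trivial splitting. Let $n$ be the least dimension of the edge group of a non-trivial one-edge splitting, and call such a splitting \emph{minimal} if its edge group has dimension $n$. Two one-edge splittings \emph{cross} if the edge group of each is hyperbolic in the other.

\begin{lem}\label{lemSmall}
Let a vertex group $P$ of a splitting of $G$ act on a tree whose edge stabilisers lie in $\cA$ and have dimension less than $n$. Suppose that the incident edge groups are elliptic, as are all conjugates of members of $\cH$ which lie in $P$. Then $P$ is elliptic.
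\end{lem}
\begin{proof}
Otherwise split $P$ by Proposition \ref{propCZ}, refine the splitting of $G$, and collapse the old edges. The result contradicts the definition of $n$.
\end{proof}

\begin{lem}\label{lemSym}
If the edge group of a minimal splitting $T_1$ is hyperbolic in a one-edge splitting $T_2$, then $T_2$ is minimal and crosses $T_1$.
\end{lem}
\begin{proof}
Let $C_i$ be the edge group of $T_i$. A subgroup which is elliptic in $T_2$ and fixes an edge of $T_1$ is conjugate into $\Ell_{T_2}(C_1)$, so has dimension less than $n$.

Suppose that $C_2$ is elliptic in $T_1$. By Lemma \ref{lemSmall} so are the vertex groups of $T_2$. By Lemma \ref{lemDom} the group $C_2$ fixes an edge of $T_1$, so $\dim C_2<n$, which is impossible. Hence $C_2$ is hyperbolic in $T_1$. Now $\Ell_{T_1}(C_2)$ fixes an edge of $T_1$, so $\dim C_2-1<n$.
\end{proof}

A \emph{crossing class} is a class with more than one member for the equivalence relation on minimal splittings generated by crossing. Fix a crossing class $\cC$ and two members $T_1$, $T_2$ which cross. Write $C_i$ for the edge group of a member $T_i$, and put
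\[K=\Ell_{T_2}(C_1),\qquad C_1=K\rtimes\gp c.\]
The group $K$ has dimension $n-1$, and will be the fibre.

\subsection{The punctured group}
In the graph of groups for $T_1$, replace the edge group $C_1$ by $K$. Let $\Go$ be the resulting fundamental group, which is finitely generated, and let $Y_1$ be its tree. The natural surjection $\pi\colon\Go\to G$ is injective on vertex stabilisers. The element $c$ has copies $c_0$ and $c_1$ in the stabilisers of the initial and terminal vertices of the base edge of $Y_1$. The element $r=c_0c_1^{-1}$ centralises $K$ and normally generates $\ker\pi$. If $G$ is a surface group, this construction punctures the surface at a point of the curve $C_1$, and $r$ is the loop around the puncture.

Put $N=N_{\Go}(K)$ and $H=N/K$, and write $r$ also for its image in $H$. A \emph{$K$-splitting} is a splitting $Y$ of $\Go$ which refines $Y_1$ and whose edge stabilisers are conjugates of $K$. We identify its vertex stabilisers with their images in $G$.

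No subgroup of a profinite group is conjugate to a proper subgroup of itself. So $H$ acts on $Y^K$ with trivial edge stabilisers, and $EY=\Go\times_N EY^K$. In particular the map $H\bs Y^K\to\Go\bs Y$ is bijective on edges and surjective on vertices.

An \emph{elementary refinement} of $Y$ refines one vertex using a non-trivial one-edge splitting over a conjugate of $K$. Let $\beta$ be the first Betti number of $\Go\bs Y$. Call a vertex of this graph \emph{large} if its group is not conjugate to $K$, and let $\kappa(Y)$ be $2\beta$ plus the number of large vertices.

\begin{lem}\label{lemAcc}
Elementary refinements increase $\kappa$, and $\kappa(Y)\le3d(\Go)$.
\end{lem}
\begin{proof}
An amalgam replaces one large vertex by two. An HNN extension increases $\beta$ and loses at most one large vertex.

The connected graphs $H\bs Y^K$ and $\Go\bs Y$ have the same edges, so at most $\beta$ vertices of the latter have more than one preimage. Let $s$ be the number of large vertices with a single preimage. At such a vertex the incident edge groups are conjugate to each other in the vertex group, so their normal closure is a proper subgroup. Killing all edge groups therefore gives a free product of at least $s+\beta$ non-trivial groups. Hence $s+\beta\le d(\Go)$, and $\kappa(Y)\le3\beta+s\le 3d(\Go)$.
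\end{proof}

\begin{lem}\label{lemExt}
Let $Y$ be a $K$-splitting, and let $Y^*$ be a star on $Y^K$ with centre $M\ni r$ and edge groups $Z_j$. Then $G$ is the fundamental group of a proper graph of groups with the vertex groups of $Y$ and one further vertex group $S$, where $K\triangleleft S$ and $S/K=M/\ngp r$. The edges join $S$ to the other vertices, and their groups $B_j$ satisfy $B_j/K=Z_j$.
\end{lem}
\begin{proof}
Form a $\Go$-graph $\widehat Y$ from $Y$ by replacing each translate of $Y^K$ by a translate of $Y^*$. Thus $E\widehat Y=\Go\times_NEY^*$ and $V\widehat Y=VY\sqcup(\Go\times_NH/M)$. Since $Y^K$ and $Y^*$ are trees there is an exact sequence
\[0\to\Fp{EY^K}\to\Fp{EY^*}\to\Fp{H/M}\to0\]
whose first map preserves boundaries. Inducing to $\Go$ shows that the chain complex of $\widehat Y$ contains that of $Y$, with acyclic quotient. So $\widehat Y$ is a tree, and gives a splitting of $\Go$.

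The new vertex group is the preimage of $M$ in $N$. Factoring out the normal closure of $r$ in this vertex group gives a graph of groups for $G$. Its edge groups embed in $G$, since they fix vertices of $Y$. It is proper by Proposition \ref{propProper}.
\end{proof}

\begin{defn}
A $K$-splitting $Y$ is \emph{adapted} to $T_1,\dots,T_m\in\cC$ if:
\begin{enumerate}
\item[(a)] a subgroup of $G$ is elliptic in all the $T_i$ exactly when it lies in the image of a vertex stabiliser of $Y$; and
\item[(b)] the functions on $H/\gp r$ which are balanced for $Y^K$ form a ring containing the constants.
\end{enumerate}
\end{defn}

The splitting $Y_1$ is adapted to $T_1$. Condition (a) is clear. If $e$ is the base edge and $o=d_1(e)$, then $[o,ro]=(c_0-1)e$. So the balanced functions are those which factor through $H/\gp{c_0,c_1}$, giving (b).

Given an adapted $Y$, apply Proposition \ref{propRec} to $Y^K$, and then Lemma \ref{lemExt}. We obtain a $G$-tree $R$, in which $S$ is quadratically hanging with fibre $K$. It is a splitting over $\cA$ by admissibility, and is relative to $\cH$ by (a). We call the vertices $gS$ of $R$ \emph{central} and the others \emph{outer}. An edge $e$ at $gS$ has \emph{fibre} $K_e=gKg^{-1}$. Edges of $\widehat Y$ have fibres in the same way, and $EY^*$ is the set of those with fibre $K$.

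At a vertex $u\in VY$, the natural map $\widehat Y\to R$ is an isomorphism on stabilisers and a bijection on incident edges, and it respects fibres. Hence for $u\in VY^K$ we may identify the marked $H_u$-space $L_u$ of Lemma \ref{lemGlue} with the set of edges with fibre $K$ at the corresponding outer vertex of $R$.

\subsection{Adding a splitting}
\begin{prop}\label{propStep}
Let $Y$ be adapted to $T_1,\dots,T_m$. Suppose that $T\in\cC$ crosses some $T_i$, and that $K$ is elliptic in $T$. Then a finite, possibly empty, sequence of elementary refinements turns $Y$ into a $K$-splitting adapted to $T_1,\dots,T_m,T$.
\end{prop}
\begin{proof}
Let $R$ be as above and let $\Gamma=N_G(K)/K$. Let $C$ be the edge group of $T$ and put $C_0=\Ell_{T_i}(C)$, which has dimension $n-1$. The stabilisers of outer vertices, and the conjugates of $K$, are elliptic in $T_i$. So they meet $C$ inside $C_0$.

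\medskip\noindent\emph{Step 1: finiteness.}
A conjugate $K^g$ which lies in $C_0$ is open there. Choose an open normal subgroup $V$ of $G$ with $V\cap C_0\le\Phi(K^g)$. If $g'\in gV$ and $K^{g'}\le C_0$, then $K^{g'}(V\cap C_0)=K^g$, so $K^{g'}=K^g$. By compactness, $C$ contains only finitely many conjugates of $K$. It follows that $\Gamma$ has finitely many orbits on $ET^K$.

\medskip\noindent\emph{Step 2: the actions of the outer vertex groups.}
Let $P$ be the stabiliser of an outer vertex of $R$. Let $X$ be the union of the axes in $T$ of all elements of the incident edge groups $G_e$. The fibre $K_e$ is elliptic and $G_e/K_e$ is procyclic. So by Lemma \ref{lemAx} the hyperbolic elements of $G_e$ share one axis, which is fixed by $K_e$. Thus $X$ is closed and $P$-invariant.

For every invariant clopen $X'\supseteq X$, Lemma \ref{lemSmall} shows that $P$ is elliptic in $T/X'$. That is, $P$ preserves a subtree with edges in $X'$. Hence a minimal $P$-invariant subtree $T_P$ of $T$ has edge set exactly $X$.

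Let $W\subseteq X$ be the set of edges whose stabiliser in $P$ properly contains a $G$-conjugate of $K$. Each edge of $X\smallsetminus W$ has $P$-stabiliser equal to one of the fibres $K_e$. An edge $gC\in X$ lies in $W$ exactly when $g^{-1}Pg$ contains one of the finitely many subgroups of $C_0$ which properly contain a conjugate of $K$. So $W$ is closed. We will see in Step 5 that it is empty.

\medskip\noindent\emph{Step 3: refining $Y$.}
Choose, equivariantly for each $P$, an invariant clopen subset $W'$ of $X$ containing $W$. We claim that elementary refinements of $Y$ produce a $K$-splitting $Y'$ such that, for each $P=\Go_u$, the trees $Y'_u$ and $T_P/W'$ have the same elliptic subgroups.

Suppose inductively that all subgroups elliptic in $T_P/W'$ are elliptic in $Y_u'$, but that some vertex group $P'$ of $Y'_u$ is hyperbolic in $T_P/W'$. Proposition \ref{propCZ} splits $P'$ over a subgroup $D$ of some fibre $K_e$. The edge groups incident to $P'$ are conjugates of $K$, so they are elliptic, and we may refine $Y'$. The inductive hypothesis is preserved.

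Collapsing the other edges of the new $Y'_u$ gives a non-trivial splitting of $P$ over $D$ in which the vertex stabilisers of $T_P/W'$ are elliptic. By Lemma \ref{lemDom} the group $D$ contains a conjugate of $K$. Hence $D=K_e$ and the refinement is elementary. The process stops by Lemma \ref{lemAcc}, proving the claim. Note that every member of $\cH$ lies in the image of a vertex stabiliser of $Y'$.

\medskip\noindent\emph{Step 4: the constants are balanced.}
We first show that $\gamma_H(r)=0$ in $(Y')^K$. Otherwise Lemma \ref{lemStar}, with $b=0$ and $x_1=r$, gives a star on $(Y')^K$ with centre $\gp r$ and trivial edge groups. By Lemma \ref{lemExt}, $G$ then has a splitting relative to $\cH$ whose edge groups are conjugates of $K$. Its vertex groups are $K$ and those of $Y'$. These are all elliptic in $T_1$, so the splitting is non-trivial. This contradicts $\dim K<n$.

Let $u\in VY^K$ and $P=\Go_u$. By Lemma \ref{lemGlue}, the constant function on $L_u$ has $\theta_{H_u}(1)=0$ in $(Y'_u)^K$. An element of $H_u$ is elliptic in this tree exactly when its axis in $T^K$ lies in $W'$. By \eqref{eqGamma}, the chain $\theta_{H_u}(1)$ computed in $T_P^K$ is therefore supported on the image of $W'$. As $W'$ was arbitrary, it is supported on the image of $W$.

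If $\epsilon\in W$ is fixed by $K$, then $K$ is a proper open subgroup of $P_\epsilon$. So the stabiliser $N_{P_\epsilon}(K)/K$ of $\epsilon$ in $H_u$ is finite and non-trivial. By Step 1 these stabilisers fall into finitely many $\Gamma$-conjugacy classes, so some open normal subgroup $U$ of $H_u$ meets them all trivially. In the transfer of $H_u\epsilon$ to $U$, each term then occurs a multiple of $p$ times. Hence $\theta_U(1)=0$, and the constant function on $L_u$ is balanced for $T^K$.

\medskip\noindent\emph{Step 5: the ring condition.}
Let $\Gamma$ act on $R^K$ and $T^K$. Let $L$ be the set of edges of $R$ with fibre $K$, marked by the conjugates of the $z_j$. At outer vertices the constants are balanced by Step 4. At central vertices they are balanced because $z_1\cdots z_b\in\Phi(S/K)$. Together with Step 1, this shows that Proposition \ref{propCross} applies.

Take $P$ and $\epsilon\in X$ as in Step 2. After translating we may assume that $\epsilon\in\Ax_T(z_e)$ for an incident edge $e\in L$. By part 1 of Proposition \ref{propCross}, $e$ lies on the axis in $R$ of an element of $G_\epsilon$. The group $P_\epsilon$ lies in $\Ell_R(G_\epsilon)$, so it fixes $e$ by Lemma \ref{lemAx}. But $G_e\cap G_\epsilon=K$, since $\gp{z_e}$ acts freely on $T^K$. Thus $P_\epsilon=K$, and $W$ is empty.

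We may therefore take $W'=\emptyset$ in Step 3. Then $Y'_u$ and $T$ have the same elliptic subgroups in $P$, so $Y'$ satisfies (a) for $T_1,\dots,T_m,T$. For the same reason, a function on $L_u$ is balanced for $(Y'_u)^K$ exactly when it is balanced for $T^K$. By part 2 of Proposition \ref{propCross} these functions form a ring, which contains the constants. Now Lemma \ref{lemGlue} gives (b).
\end{proof}

\subsection{Conclusion}
Call a sequence $T_1,T_2,\dots,T_m$ in $\cC$ \emph{connected} if $m\ge2$ and each term after the first crosses an earlier one. Since $K$ is elliptic in $T_2$, Proposition \ref{propStep} gives a $K$-splitting adapted to the connected sequence $T_1,T_2$.

\begin{lem}\label{lemExc}
Let $R$ and $S$ arise from a $K$-splitting adapted to a connected sequence $T_1,\dots,T_m$.
\begin{enumerate}
\item Each $C_i$ is conjugate into $S$, and $S/K$ is not virtually procyclic.
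\item If $K$ is hyperbolic in some splitting of $G$, then $G=S$ and $G$ is analytic.
\end{enumerate}
\end{lem}
\begin{proof}
The edge groups of $R$ are elliptic in $T_i$. Applying Lemma \ref{lemSym} to the one-edge collapses of $R$ shows that $C_i$ is elliptic in $R$. It is hyperbolic in some $T_k$, so the vertex which it fixes is central. If $S/K$ were virtually procyclic then a conjugate of $C_1$ would be open in $S$. Then $S$, and so $C_2$, would be elliptic in $T_1$, which is false.

Now let $K$ be hyperbolic in a splitting $T$. Put $K_0=\Ell_T(K)$, which is normal in $S$, and let $k$ generate $K/K_0$. Let $S_0$ be the kernel of the action $S\to\Z_p^\times$ on $K/K_0$. If $s\in S_0$ is elliptic, then $\gp{s,K_0}$ is elliptic and is normalised by $k$, so it fixes $\Ax(k)$. Hence $\widetilde{S_0}$ fixes an edge, and is analytic. The free group $S_0/\widetilde{S_0}$ has the non-trivial central element $k$, so is procyclic. Thus $S$ is analytic.

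By part 1 the analytic group $S/K$ is not virtually free, so by \eqref{eqFreeProd} all the $z_j$ have finite order. The edge groups of $R$ then have dimension $n-1$, so $R$ is trivial. As $G$ is hyperbolic in $T_1$, it fixes a central vertex.
\end{proof}

\begin{theorem}\label{thmEnc}
Let $G$ be a finitely generated pro-$p$ group, and let $\cC$ be a crossing class of minimal splittings over an admissible family $\cA$ relative to $\cH$. Then $G$ has a splitting $R$ with a quadratically hanging vertex group $S$ such that:
\begin{enumerate}
\item the edge group of every member of $\cC$ is conjugate into $S$;
\item every subgroup elliptic in all members of $\cC$ is conjugate into one of the other vertex groups, and the converse holds unless $G=S$ is analytic; and
\item every non-trivial one-edge collapse of $R$ is universally elliptic.
\end{enumerate}
\end{theorem}
\begin{proof}
If $K$ is not universally elliptic, apply Lemma \ref{lemExc} to the sequence $T_1,T_2$. Then $G=S$ is analytic and all the claims hold.

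Otherwise use Lemma \ref{lemAcc} to choose, among the $K$-splittings adapted to connected sequences, one $Y$ with $\kappa(Y)$ maximal. Its sequence can be extended to a connected sequence containing any given $T\in\cC$. Apply Proposition \ref{propStep} to each new term. By maximality no refinement takes place, so $Y$ itself is adapted to the longer sequence. Parts 1 and 2 now follow from Lemma \ref{lemExc} and condition (a).

A non-trivial one-edge collapse of $R$ is minimal, since its edge group $B$ has dimension at most $n$. Suppose that $B$ is hyperbolic in a one-edge splitting $T$. By Lemma \ref{lemSym}, $T$ is minimal and its edge group is hyperbolic in $R$. By part 2 this edge group is hyperbolic in some member of $\cC$, so $T\in\cC$ by Lemma \ref{lemSym}. But $B$ lies in an outer vertex group, so is elliptic in $T$, a contradiction.
\end{proof}

\section{Flexible vertices}\label{secFlex}
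\begin{theorem}\label{thmFlex}
Let $G$ be a finitely generated pro-$p$ group, and consider splittings over an admissible family $\cA$ relative to any family $\cH$. Suppose that $G$ has a non-trivial splitting, but no non-trivial universally elliptic one. Then $G$ has a normal subgroup $K\in\cA$ such that $G/K$ is an orbifold group and every universally elliptic subgroup has peripheral image. If $G$ is not analytic, then conversely every subgroup with peripheral image is universally elliptic.
\end{theorem}
\begin{proof}
A minimal splitting is not universally elliptic, so by Lemma \ref{lemSym} it belongs to a crossing class. Let $R$ be given by Theorem \ref{thmEnc}. By part 3 of that theorem $R$ is trivial. The outer vertex groups are elliptic in $T_1$, so $G=S$. The tree $R$ thus has a single central vertex, and the stabiliser of each outer vertex is a conjugate of an edge group $B_j$. By part 2, every universally elliptic subgroup has peripheral image.

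Suppose that $G$ is not analytic. By Lemma \ref{lemExc} the fibre $K$ is universally elliptic, and so is $B_j$ if $z_j$ has finite order. If $z_j$ has infinite order, then \eqref{eqFreeProd} gives a splitting of $G$ over $K$. It is non-trivial because $G/K$ is not procyclic. As $\dim K<n$ it cannot be relative to $\cH$, so a conjugate of some member of $\cH$ maps onto a non-trivial subgroup of $\gp{z_j}$. Together with $K$ this conjugate generates a universally elliptic open subgroup of $B_j$. Hence $B_j$ is universally elliptic.
\end{proof}

The passage from here to JSJ decompositions follows the reduction to `totally flexible' groups in \cite{GL17}.

\begin{theorem}\label{thmJSJ}
In a JSJ decomposition of a finitely generated pro-$p$ group over an admissible family, relative to any family, every flexible vertex group is quadratically hanging.
\end{theorem}
\begin{proof}
Let $Q$ be a flexible vertex group of a JSJ decomposition of $G$ over $\cA$. It is finitely generated. Consider splittings of $Q$ over the members of $\cA$ which it contains, relative to all subgroups of $Q$ which are universally elliptic for $G$. The latter include the incident edge groups.

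By Proposition \ref{propCZ}, an element of $Q$ which is hyperbolic in a splitting of $G$ is hyperbolic in a splitting of $Q$. So $Q$ has a non-trivial splitting, and a subgroup universally elliptic for $Q$ is universally elliptic for $G$. A non-trivial universally elliptic splitting of $Q$ would therefore refine the JSJ decomposition to a universally elliptic splitting of $G$ in which $Q$ is hyperbolic. This is impossible by Definition \ref{defJSJ}, so Theorem \ref{thmFlex} applies to $Q$.
\end{proof}

\begin{cor}\label{corRS}
For every prime $p$, every finitely generated pro-$p$ group has a JSJ decomposition over its procyclic subgroups. Each vertex group is either rigid, or an orbifold group in which the incident edge groups are peripheral.
\end{cor}
\begin{proof}
By \cite[Theorem 1.1]{Zal25} there is a pro-$p$ tree, possibly with infinite quotient, which has the JSJ property among all pro-$p$ trees with procyclic edge stabilisers. By \cite[Theorem 6.6]{CZ22}, in the form recalled in \cite[Section 2]{Zal25}, there is a splitting with the same elliptic subgroups whose edge groups fix edges of this tree.

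The notion of universal ellipticity used there agrees with ours. Indeed, an element hyperbolic in any pro-$p$ tree remains so after collapsing a small invariant clopen neighbourhood of the vertex set. The edge set is then closed, and Proposition \ref{propCZ} applies. So our splitting is a JSJ decomposition. Now apply Theorem \ref{thmJSJ}. The fibre is the kernel of a map from a procyclic group onto $\Z_p$, and so is trivial.
\end{proof}

We end with two further consequences. Recall that a group is \emph{CSA} if its maximal abelian subgroups are malnormal. Pro-$p$ limit groups are examples; see \cite{Zal25}.

\begin{cor}
Let $G$ be a finitely generated pro-$p$ group, where $p$ is any prime.
\begin{enumerate}
\item Suppose that $G$ is torsion free and has a non-trivial splitting over procyclic subgroups, but no non-trivial universally elliptic one. Then $G$ is a Demushkin group.
\item Suppose that $G$ is CSA. In a JSJ decomposition over the finitely generated abelian subgroups, every flexible vertex group is abelian or quadratically hanging with trivial fibre.
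\end{enumerate}
\end{cor}
\begin{proof}
In part 1, $G$ is an orbifold group by Theorem \ref{thmFlex}. Splittings over the trivial group are universally elliptic, so by \eqref{eqFreeProd} no $z_j$ has infinite order. Hence all the $z_j$ are trivial and $G$ is a Demushkin group.

In a CSA group, a subgroup which normalises a non-trivial abelian subgroup is abelian. So the family in part 2 is admissible, and a quadratically hanging group with non-trivial fibre is abelian. The result follows from Theorem \ref{thmJSJ}.
\end{proof}

\end{document}
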